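\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\g}{\mathsf g}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}

\title{Lorenz-like attractors whose basin is a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

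\begin{abstract}
We construct, on the ball of any dimension $n\ge4$, an open set of inward
pointing vector fields whose whole maximal invariant set is a transitive
sectional-hyperbolic attractor. This is impossible in dimension three.
Consequently the global attractor of a polynomial differential equation on
$\RR^4$ can be a robustly transitive chaotic set. We also show that a
$2$-handlebody of dimension at least six carries a transitive singular
sectional-Anosov flow with three-dimensional central bundle if, and only if,
its Euler characteristic is positive. So every finitely presented group is the
fundamental group of the basin of a Lorenz-like attractor.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and statements of the results}

The geometric Lorenz attractor \cite{ABS77,GW79} is the model of a chaotic
attractor which contains an equilibrium and survives all small perturbations.
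In dimension three, every robustly transitive singular attractor shares its
weak form of hyperbolicity \cite{MPP04}. This property was extended to higher
dimensions in \cite{MeMo08} under the name of sectional hyperbolicity. The flow
on a trapping region of such an attractor is called a \emph{transitive
sectional-Anosov flow} \cite{Mo10}. As for Anosov flows, a basic problem is to
decide which manifolds carry one.

In dimension three there are strong restrictions. Morales \cite{Mo07a} found
examples on all orientable handlebodies of genus at least two, while Apaza,
Mej\'ia and Morales \cite{AMM15} proved that the first Betti number is always
positive. In particular a ball never works. The Lorenz equations illustrate
this: their absorbing ellipsoid contains two equilibria which do not belong to
the Lorenz attractor. Non-transitive examples are less constrained; see
\cite{Mo07b}.

In higher dimensions, Bonatti, Pumari\~no and Viana \cite{BPV97} obtained
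robust sectional-hyperbolic attractors with any number of expanding
directions. Singular attractors which are not sectional-hyperbolic appear in
\cite{TS98,ABMR26}. All of these come from a return map to a section that cuts
across the trapping region, and such a section again forces a positive first
Betti number. As far as we know, it has remained open whether a transitive
sectional-Anosov flow can live on a simply connected manifold, and whether a
robustly transitive chaotic attractor of a flow can attract all of Euclidean
space.

We answer both questions affirmatively, in the smallest possible dimension.

\begin{maintheorem}\label{mthm:ball}
The closed ball $\DD^n$ carries a transitive sectional-Anosov flow if, and only
if, $n\ge4$. For each $n\ge4$ there is a $C^\infty$ vector field $X$ on $\DD^n$
such that, for every $Y$ which is $C^1$ close to $X$,
\begin{enumerate}
\item $Y$ is sectional-Anosov, with three-dimensional central bundle and
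exactly one singularity;
\item the maximal invariant set of $Y$ is a homoclinic class. In particular it
is transitive, with dense periodic orbits and positive entropy.
\end{enumerate}
\end{maintheorem}

Recall that the \emph{global attractor} of a differential equation on $\RR^n$
is a compact invariant set which attracts every bounded set.

\begin{maincorollary}\label{mcor:global}
Let $n\ge4$.
\begin{enumerate}
\item There is a polynomial vector field on $\RR^n$ whose global attractor is a
robustly transitive sectional-hyperbolic set. It supports a physical measure
whose basin has full Lebesgue measure in $\RR^n$.
\item There is a non-empty $C^1$ open set of vector fields on the sphere $S^n$
whose chain recurrent set consists of one source and one transitive
sectional-hyperbolic attractor.
\end{enumerate}
\end{maincorollary}

The construction gives many other manifolds. A \emph{$2$-handlebody} is a
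compact manifold obtained from a ball by attaching handles of index one and
two.

\begin{maintheorem}\label{mthm:handle}
Let $M$ be a $2$-handlebody of dimension $n\ge6$. Then $M$ carries a transitive
sectional-Anosov flow with singularities and with three-dimensional central
bundle if, and only if, $\chi(M)>0$. In this case the flow has exactly
$\chi(M)$ singularities, and it can be chosen of class $C^\infty$ and $C^1$
robustly transitive.
\end{maintheorem}

Every finite connected $2$-complex is homotopy equivalent to such an $M$, and
adding trivial relations to a presentation raises the Euler characteristic.
Hence \emph{every finitely presented group is the fundamental group of the
basin of a robustly transitive sectional-hyperbolic attractor}.

To prove these results we start from a solid torus around a repelling periodic
orbit and puncture its exit torus with pairs of equilibria of Cherry type. This
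is the singularization used in \cite{BPV97,ACPP11}. We multiply by a
contraction and glue the exit boundary to the entrance boundary, in the spirit
of \cite{FW80,BBY17}. Two difficulties must then be overcome.

The first is that a single gluing always leaves a cross-section behind. So we
decompose the punctured torus into vertices and bands, and glue in two stages.
The vertices are joined to the entrance by flow tubes. The sides of these tubes
are new pieces of entrance boundary, and \emph{the bands are allowed to land
along them}. Each vertex contributes a generator to the fundamental group, and
each band contributes a relation which we can prescribe.

The second is that a band must be expanded in every direction, although it has
to fit over a vertex each time it runs along a tube. We arrange this with a
metric on the torus in which the bands are narrow and the vertices are large.
With a single puncture, this requires a long thin torus with bubbles.

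\subsection{Definitions and conjectures}

Let $M$ be a compact manifold and $X$ a $C^1$ vector field, inwardly transverse
to $\partial M$, with flow $X^t$. Its \emph{maximal invariant set} is
$\Lambda_X=\bigcap_{t\ge0}X^t(M)$.

\begin{definition}
A compact invariant set $\Lambda$ is \emph{sectional-hyperbolic} if its
singularities are hyperbolic and there are a continuous invariant splitting
$T_\Lambda M=E^s\oplus E^c$, with $\dim E^s\ge1$ and $\dim E^c\ge2$, and
constants $K,\nu>0$ such that
\[
\|DX^t|E^s_x\|\le Ke^{-\nu t},\qquad
\|DX^t|E^s_x\|\,\|(DX^t|E^c_x)^{-1}\|\le Ke^{-\nu t},
\]
and $|\det(DX^t|\Pi)|\ge K^{-1}e^{\nu t}$, for all $x\in\Lambda$, $t\ge0$ and
all $2$-planes $\Pi\subset E^c_x$. The field $X$ is \emph{sectional-Anosov} if
$\Lambda_X$ is sectional-hyperbolic. It is \emph{transitive} if $\Lambda_X$
contains a dense forward orbit and is not a single orbit.
\end{definition}

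The \emph{homoclinic class} of a hyperbolic periodic orbit $\gamma$ is the
closure of the transverse intersections of $W^u(\gamma)$ and $W^s(\gamma)$. By
the Birkhoff--Smale theorem it is transitive and has dense periodic orbits.

We say that a map $f$ between Riemannian surfaces \emph{expands by $\lambda$}
if $\|Df\,v\|\ge\lambda\|v\|$ for all $v$; here $\lambda>0$ may be smaller than
one. By path lifting, if the surfaces are complete and $f$ is defined on the
ball $B(p,\rho)$, then
\begin{equation}\label{eq:lift}
f(B(p,\rho))\supset B(f(p),\lambda\rho).
\end{equation}

Our results do not classify all manifolds with a transitive sectional-Anosov
flow. In dimensions four and five we only treat the ball, because the proof of
Theorem~\ref{mthm:handle} separates the bands by general position.

\begin{conjecture}
Theorem~\ref{mthm:handle} also holds for $n=4$ and $n=5$.
\end{conjecture}

Handles of higher index should correspond to larger central bundles.

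\begin{conjecture}
Every finite connected complex with non-zero Euler characteristic is homotopy
equivalent to a manifold carrying a transitive sectional-Anosov flow.
\end{conjecture}

\subsection{Organization of the text}

The vector field is built in Section~\ref{sec:construction}. In
Section~\ref{sec:properties} we prove that it is sectional-Anosov and robustly
transitive. In Section~\ref{sec:topology} we identify the underlying manifold
and deduce the results above. Two elementary constructions are left to the end:
expanding strips in Appendix~\ref{sec:strips}, and the explicit band needed in
dimension four in Appendix~\ref{sec:four}.

\section{The construction}\label{sec:construction}

We fix integers $d\ge0$ and $k\ge1$, and words
$\mathbf w_1,\dots,\mathbf w_{d+k}$ in the letters
$\tau_0^{\pm1},\dots,\tau_d^{\pm1}$. We treat two cases together:
\begin{itemize}
\item the \emph{ball case}, where $n\ge4$, $d=0$, $k=1$ and
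$\mathbf w_1=\tau_0$;
\item the \emph{general case}, where $n\ge6$.
\end{itemize}
The constants $c,W,u_1,\mu,L$ below are chosen in this order.

\subsection{A ribbon surface in a thin torus}

Let $T=\RR^2/(\ZZ\times L\ZZ)$, with coordinates $(x,y)$ and $L$ large. The
following choices take place near the annulus $\{|y|\le1\}$ and do not depend
on $L$.

The vertex $V_0$ is the cylinder $\{1\le y\le L-1\}$ together with a small
\emph{tongue}, that is, a disc attached along a short arc of $\{y=1\}$ around
$x=0$. We mark an interior point $p_*$ of the tongue. The vertices
$V_1,\dots,V_d$ are small disjoint squares centered at points $p_1,\dots,p_d$
of $\{y=0\}$. We fix $a<1/4$ such that the closed disc $D_i$ of radius $2a$
around $p_i$ is interior to $V_i$.

We add disjoint bands $B_1,\dots,B_{d+k}$, which meet the vertices only at
their ends. The first one is $B_1=\{|x-1/2|\le1/20,\ |y|\le1\}$. The next $k-1$
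also join the two boundary circles of the cylinder, and the last $d$ join $V_0$
to $V_1,\dots,V_d$ respectively. Each band has positively oriented coordinates
$(\xi,\eta)\in[0,1]\times[-1,1]$, given by a similarity near each end. On $B_1$
we take $x=1/2-\eta/20$, with $y$ an increasing function of $\xi$. Let $E$ be
the union of the vertices and bands. Then $T\setminus E$ consists of $k$ open
discs $H_1,\dots,H_k$.

In $B_j$ we mark one interior segment $\{\xi=\text{const}\}$ for each letter of
$\mathbf w_j$, in order, and label it by that letter. These segments and the
ends of the bands are the \emph{cuts}. They divide $E$ into \emph{pieces}: the
vertices and finitely many rectangles.

\subsection{The basic block}

On the solid torus $Q=\{(\omega,s)\in\CC\times\RR/\ZZ:|\omega|\le e^{2\pi/L}\}$
consider the vector field $\dot\omega=2\pi\omega/L$, $\dot s=1$. It has the
repelling periodic orbit $\gamma=\{\omega=0\}$. The formulas
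\[
\omega=e^{2\pi(t+iy)/L},\qquad s=t-x
\]
identify $Q\setminus\gamma$ with $T\times(-\infty,1]$, and the field with
$\partial_t$. We set $t=-\infty$ on $\gamma$.

Choose disjoint smooth closed discs $H_l^+\subset\{|y|<2\}$ which are
neighborhoods of the $\overline{H_l}$ and miss $p_*$ and all the $D_i$. Using
polar coordinates $(r,\theta)$ on $H_l^+$, centered at a point $o_l$, we insert
in $H_l^+\times(0,1)$ a rotationally symmetric Cherry box. On its axis there
are a saddle $\sigma_l$ and, above it, a source. Near $\sigma_l$ the field is
linear, with eigenvalue $-1$ along the axis and eigenvalues $2,2$ across it.
Every orbit which enters off the axis leaves through the top. Call $Z$ the
resulting field.

The transition map $P:T\setminus\{o_1,\dots,o_k\}\to T$ from $\{t=0\}$ to
$\{t=1\}$ is the identity outside the $H_l^+$. On $H_l^+$ it has the form
$(r,\theta)\mapsto(\psi(r),\theta)$, with $\psi'>0$ and $\psi(0^+)=r_*>0$. By
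the choice of the eigenvalues, $\psi'(r)$ is of order $r^{-1/2}$ near $0$. So
$P$ expands by some positive constant. The top disc $\{r<r_*\}$ lies in the
unstable manifold of the source, and we choose the polar coordinates so that it
contains $\overline{H_l}$. In particular the image of $P$ lies in $E$.

We remove from $Q$ a small open ball around each source, with boundary
transverse to $Z$, together with the orbit segments from this ball to
$H_l\times\{1\}$. What remains is a solid torus $C$ with $k$ dents. The field
$Z$ leaves $C$ exactly through $E\times\{1\}$. Finally we put
\[
F=[-1,1]\times\DD^{n-4},\qquad N_0=C\times F,\qquad X=Z-2z\,\partial_z,
\]
where $z=(z_1,z')\in F$. We still write $\gamma$ and $\sigma_l$ for the
corresponding orbits in $C\times\{0\}$.

\subsection{The transverse dynamics}\label{sec:transverse}

The bands and the $H_l^+$ lie at positive distance from the $D_i$. Hence there
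is $c\in(0,1/2]$, independent of $L$, with the following properties for
\emph{every} metric on $T$ which is Euclidean outside the $D_i$:
\begin{itemize}
\item[(C1)] the map $P$ and the charts $(\xi,\eta):B_j\to\RR^2$ expand by $c$;
\item[(C2)] every ball of radius $\rho\le1$ contains a ball of radius $c\rho$
which misses the cuts and the points $o_l$.
\end{itemize}
We set $W=100c^{-4}$ and $\lambda_0=33c^{-3}$.

\subsubsection{The metric and the ports}

Let $\g=e^{2\varphi}(dx^2+dy^2)$, where $\varphi=0$ outside the $D_i$. On $D_i$
we let $\varphi$ be a smooth non-decreasing function of $u=\log(a/|p-p_i|)$. It
vanishes for $u\le-1/2$, is convex for $u\le u_1$, equals $2u$ for
$1/2\le u\le u_1$, and is constant for $u\ge u_1+1$. Here $u_1$ is large in
terms of $W$.

Thus $\g$ dominates the Euclidean metric, and its curvature is non-positive
outside the \emph{caps} $\{u>u_1\}$. On $\{1/2\le u\le u_1\}$ it is the flat
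metric $|dv|^2$, where $v=a^2/(p-p_i)$ in complex notation.

Next we define orientation preserving embeddings $\beta_i$, from a thin
rectangular neighborhood of $\{0\}\times[-1,1]$ into $V_i$, which multiply
lengths by $W$. We put
\[
\beta_0(\xi,\eta)=(W\xi,\ L/2+W\eta).
\]
For $i\ge1$, follow the vertical segment from $p_i+(0,1/2)$ towards $p_i$ until
$|v|=3a$. We let $\beta_i$ be the similarity, in the coordinate $v$, which
sends the origin to this point and $\partial_\xi$ to the direction of motion.
The image $U_i$ of $\beta_i$ is the \emph{port} of $V_i$. The ports miss the
$H_l^+$.

\subsubsection{The maps on the vertices}

Let $\varpi:\CC\setminus\{0\}\to T$ be the covering
$\varpi(\zeta)=\frac L{2\pi}(\log|\zeta|,\arg\zeta)$. We choose orientation
preserving embeddings $e_i$ of neighborhoods of the $V_i$ into $\CC$, and set
$f_i=\varpi\circ e_i$.

For $i\ge1$, the disc theorem gives an orientation preserving embedding
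$\hat e_i$ into $\CC$ which is a $\g$-isometry on $U_i$ and near the end of the
adjacent band. We take $\mu$ so large that $\mu\hat e_i$ expands by
$W+\diam_\g D_i$. For $L$ large, $e_i=\exp(2\pi\mu\hat e_i/L)$ is an embedding,
and $f_i$ is the projection of $\mu\hat e_i$ to $T$.

Near the cylinder in $V_0$ we put $e_0(x,y)=e^{2\pi(y-ix)}$, so that
\begin{equation}\label{eq:f0}
f_0(x,y)=(Ly,-Lx).
\end{equation}
We extend $e_0$ over the tongue, independently of $L$, so that $e_0(p_*)=0$ and
the image of the tongue misses the half annulus
\begin{equation}\label{eq:half}
\{e^{\pi/2}\le|\zeta|\le e^{2\pi},\ \operatorname{Re}\zeta\le0\}.
\end{equation}
We now fix $L\ge100W$ so large that $f_0$ expands by $W$ on
$V_0\setminus\{p_*\}$, also with respect to the coordinates $(\xi,\eta)$ near
the ends of the bands. We likewise assume this of the other $f_i$, by the
choice of $\mu$. We write $f_R=f_i$ for the piece $R=V_i$.

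\subsubsection{The maps on the rectangles}

We first prescribe these maps near the cuts. At an end lying in $V_i$ we
continue $f_i$. At a labelled cut $\{\xi=\xi_0\}$ we use
\begin{equation}\label{eq:germs}
\begin{array}{c|c|c}
\text{label}&\xi\le\xi_0&\xi\ge\xi_0\\ \hline
\tau_i&\beta_i(\xi-\xi_0,\eta)&f_i\circ\beta_i(\xi-\xi_0,\eta)\\
\tau_i^{-1}&f_i\circ\beta_i(\xi_0-\xi,-\eta)&\beta_i(\xi_0-\xi,-\eta)
\end{array}
\end{equation}

\begin{lemma}\label{le:strips}
On each rectangle $R$ these germs extend to a smooth map $f_R:R\to T$ which
expands by $W/3$, from the metric $d\xi^2+d\eta^2$ to $\g$.
\end{lemma}

The proof is given in Appendix~\ref{sec:strips}. Using (C1) we conclude that
\begin{equation}\label{eq:expand}
\text{for every piece $R$, the map $f_R$ expands by $\lambda_0$ with respect to $\g$.}
\end{equation}
The maps $f_R$ disagree across the labelled cuts. In the flow these jumps will
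disappear, because the points $p\in U_i$ and $f_i(p)$ will represent the same
weak stable leaf.

\subsection{Attaching tubes}\label{sec:tubes}

Our manifolds have corners, and we regard them as subsets of slightly larger
open manifolds. At each stage $X$ preserves a smooth \emph{vertical foliation}
$\cV$, whose leaves in $N_0$ are the copies of $F$.

Let $S$ be a smooth part of the boundary where $X$ points inwards and is not
vertical. Near each point of $S$ there are functions $p\in\RR^2$ and
$\vartheta\in\RR$, with $Xp=0$ and $X\vartheta=1$, whose joint level sets are
the plaques of $\cV$. The level sets of $p$ define a codimension two foliation
$\cF$ of $S$. Along its leaves, $d\vartheta$ does not depend on the chart. The
basic example is
\[
S_0=\{t<0,\ z_1=1\}\subset\partial N_0,
\]
where, away from $\gamma\times F$, we may take $p=(x,y)$ and $\vartheta=t$.

\begin{definition}
A \emph{landing} of a vertex or band $R$ is an embedding $\ell:R\times F\to S$
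which sends each $\{p\}\times F$ into a plaque of $\cF$. It is \emph{thin} if
$\|\partial_z\ell\|$ is small.
\end{definition}

Given a thin landing, let $h(p,z)=\vartheta(\ell(p,z))-\vartheta(\ell(p,0))$.
The \emph{tube} over $R$ is
\[
\{(p,t,z):p\in R,\ z\in F,\ 1\le t\le2+h(p,z)\},
\qquad X=\partial_t-2z\,\partial_z.
\]
Its bottom is part of the exit face of $N_0$. Its top is transverse to $X$, and
we glue it to $S$ by $\ell$, using the flow to define the smooth structure. On
the top, the function $\vartheta-t=\vartheta(\ell(p,0))-2$ depends only on $p$.
So \emph{the vertical foliations of the two sides fit together smoothly}.

We measure vertical vectors by $|dz|$, in $N_0$ and in each tube. Crossing the
top of a tube multiplies this length by at most a constant times
$\|\partial_z\ell\|$. We always take the landings so thin that
\begin{equation}\label{eq:thin}
\text{crossing the top of a tube shortens vertical vectors.}
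\end{equation}

\subsection{Landing the vertices}

For $p\in V_i$ and $z\in F$ we define
\begin{equation}\label{eq:landing}
\ell(p,z)=\Big(\big(e^{2\pi(\eps z_1-b)/L}e_i(p),\ \eps z_1\big),\
\big(1,\ q_i+\eps J_iz'\big)\Big)\in C\times F.
\end{equation}
Here $\eps>0$ is small, and $b\ge L^2+4$ is an integer so large that the images
lie in $\{t<-2\}$. In the ball case $q_0=0$ and $J_0$ is the identity. In the
general case the $q_i$ are distinct non-zero interior points of $\DD^{n-4}$,
and each $J_i$ is the identity or a reflection. These are disjoint thin
landings in $S_0$. The $T$-coordinate of $\ell(p,z)$ is $f_i(p)$, and the fiber
over $p_*$ lands in $W^s(\gamma)$. Let $N_1$ be the union of $N_0$ and the
corresponding tubes.

The side $\{z_1=1\}$ of the tube over $V_i$ meets $S_0$ along an edge, where
$s=\eps$. The field points inwards on both faces. So, in a flow box, their
union is a piecewise smooth graph over a transversal. We smooth this graph over
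the port $U_i$, for $z'$ near the center of the tube, by sliding the boundary
along the orbits.

This produces a smooth entrance hypersurface $\cR_i$, which we call the $i$-th
\emph{road}. It starts in $S_0$ over $U_i\times\{-1\}$, climbs the side
$\{z_1=1\}$ of $N_0$ and of the tube, and ends in $S_0$ at $s=2\eps$, just
beyond the landing of $U_i$. We have
\[
\cR_i\simeq U_i\times[0,1]\times\DD^{n-4},
\]
and the leaves of $\cF$ are the fibers over $U_i$. \emph{The leaf over $p$ has
$T$-coordinate $p$ at the start of the road and $f_i(p)$ at its end.} Let $S_1$
be the union of the roads and of what remains of $S_0$ in $\partial N_1$.

\subsection{Landing the bands}\label{sec:bands}

\begin{lemma}\label{le:core}
There is an embedding $\ell_0:\bigcup_jB_j\to S_1$, transverse to $\cF$, such
that
\begin{enumerate}
\item near the ends of the bands it is given by \eqref{eq:landing} with $z=0$,
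and it meets the landings of the vertices only at these ends;
\item a narrow neighborhood of a cut labelled $\tau_i^{\pm1}$ runs once along
$\cR_i$, in the direction given by the sign, with $U_i$-coordinate
$\beta_i(\pm(\xi-\xi_0),\pm\eta)$;
\item the rest of each rectangle $R$ is mapped into $S_0$, with $T$-coordinate
$f_R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ball case is treated in Appendix~\ref{sec:four}. In the general case,
define $\ell_0$ near the cuts by (1) and (2). By \eqref{eq:germs} this is
compatible with (3). On the rest of each rectangle we only have to choose the
coordinates $t<0$ and $z'$. We interpolate $t$ arbitrarily. The landing of
$V_i$ lies in $\{|z'-q_i|\le\eps\}$. We let $z'$ leave this ball immediately
after the band has left that landing, and avoid all these balls from then on.
This is possible because $n-4\ge2$.

We obtain an immersion transverse to $\cF$. The pairs of distinct points which
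it sends to a common plaque form a surface, while the plaques have dimension
$n-3\ge3$. So a generic small perturbation along the leaves, supported away
from the ends, has no double points. It preserves (1)--(3).
\end{proof}

Let $K_j\subset\partial N_1$ be the circle formed by the arc $\{\eta=0\}$ of
$B_j$ in the exit face, its image under $\ell_0$, and the two segments which
join their ends along the walls of the vertex tubes.

To thicken $\ell_0|B_j$ we need a frame of $T\cF$ along it which agrees with
$\partial_z\ell$ at both ends. In the ball case we take the direction of
increasing $t$, which is also the direction of the road, together with
$\partial_{z'}$. In the general case such a frame exists exactly when $K_j$
preserves orientation, and we assume that it does. Changing the frame by a loop
in $SO(n-3)$ then realizes both framings of $K_j$, since
$\pi_1SO(n-3)\to\pi_1SO(n-2)$ is onto.

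We exponentiate the frame along the leaves, keeping formula \eqref{eq:landing}
very near the ends and scaling the fibers down elsewhere. This gives disjoint
thin landings of the bands. We attach their tubes, which also share walls with
the vertex tubes, and call the result $N$.

\subsection{The trapping region}

No exit face is left. The field $X$ points inwards on all faces of $N$, except
on the walls formed by the orbits through $\partial E\times\{1\}\times F$,
where it is tangent. So $N$ is forward invariant. A backward orbit in a wall
leaves $N$, either through $\{z\in\partial F\}$ or towards a source. Therefore
$\Lambda=\bigcap_{t\ge0}X^t(N)$ lies in the interior of $N$.

Add to $X$ a small field, supported near the walls, which points inwards on
them. Then the field is transverse to all faces, and we can round the corners
along its orbits. By upper semicontinuity, the new maximal invariant set lies
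where the field is unchanged, so it equals $\Lambda$. We thus get a smooth
trapping region. Since only a neighborhood of $\Lambda$ matters for the
dynamics, we keep the notation $N$ and $X$.

\section{Properties of the vector field and its perturbations}
\label{sec:properties}

We use the transversals $\Sigma_0=T\times\{0\}\times F$ and
$\Sigma_1=E\times\{1\}\times F$, with their projections $p$ to $T$. Neither of
them cuts across $N$, since bands land over parts of their boundaries. The
construction gives the following description of the orbits.
\begin{itemize}
\item[(H0)] An orbit starting in $\Sigma_0$ converges to $\sigma_l$ if $p=o_l$.
Otherwise it reaches $\Sigma_1$, and the holonomy acts on $p$ by $P$. So it
expands by $c$.
\item[(H1)] An orbit starting in $\Sigma_1$ converges to $\gamma$ if $p=p_*$.
Otherwise it reaches $\Sigma_0$, possibly after landing on a road and passing
through a vertex tube. The holonomy acts on $p$ by some $f_R$ or by one of the
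germs \eqref{eq:germs}. So it expands by $\lambda_0$.
\end{itemize}

\subsection{$X$ is sectional-Anosov}

We recall a result on subadditive cocycles; see \cite{Sc98} and
\cite[Appendix A]{Mor13}. If $(\phi_t)$ is a continuous subadditive cocycle over
a flow on a compact metric space, then $\lim t^{-1}\max\phi_t$ equals the
supremum of $\lim t^{-1}\int\phi_t\,dm$ over the ergodic probability measures
$m$, and this supremum is attained.

\begin{proposition}\label{pr:sectional}
The set $\Lambda$ is sectional-hyperbolic, with $E^s=T\cV$ and $\dim E^c=3$.
\end{proposition}

\begin{proof}
The bundle $E^s=T\cV$ is invariant, and \eqref{eq:thin} gives
$\|DX^t|E^s\|\le Ke^{-2t}$. Let $A^t$ be the cocycle induced on the
three-dimensional bundle $T_\Lambda N/E^s$. Its Lyapunov exponents are $-1,2,2$
at each $\sigma_l$, and $0,2\pi/L,2\pi/L$ on $\gamma$.

For any other ergodic measure, (H0) and (H1) show that almost every orbit
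crosses $\Sigma_0$ infinitely often, hence with positive frequency. The flow
direction is not vertical and has exponent zero. At points of $\Sigma_0$ the
quotient $TN/(E^s\oplus\RR X)$ is identified with the tangent plane of $T$, and
each return expands it by $c\lambda_0>1$. So the other two exponents are
positive.

Thus, for every ergodic measure, all exponents of $A^t$ are at least $-1$ and
the sum of any two is positive. We apply the result quoted above to
$\log\|(A^t)^{-1}\|$ and to $\log\|\wedge^2(A^t)^{-1}\|$, and obtain $K,\nu>0$
with
\[
\|(A^t)^{-1}\|\le Ke^{3t/2},\qquad \|\wedge^2(A^t)^{-1}\|\le Ke^{-\nu t}.
\]
By the first bound, $\|DX^t|E^s\|\,\|(A^t)^{-1}\|$ decays exponentially. So the
graph transform contracts the space of continuous complements of $E^s$, and its
fixed point $E^c$ gives a dominated splitting. The cocycle on $E^c$ is
conjugate to $A^t$, so the second bound is sectional expansion.
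\end{proof}

\subsection{The stable manifold of $\gamma$ is dense}

Points on a common vertical leaf are forward asymptotic. Let $G$ be the set of
$p\in T$ whose fiber in $\Sigma_0$ lies in $W^s(\gamma)$. Since $P(p_*)=p_*$, we
have $p_*\in G$. If $P(p)\ne p_*$ belongs to the piece $R$, then
\begin{equation}\label{eq:fate}
p\in G\iff f_R(P(p))\in G.
\end{equation}
This also holds near the labelled cuts, because a point of $U_i$ belongs to $G$
if, and only if, its image under $f_i$ does.

\begin{lemma}\label{le:dense}
The set $G$ is dense in $T$.
\end{lemma}

\begin{proof}
Suppose that $O=T\setminus\overline G$ contains a $\g$-ball of radius
$\rho\le1$. By (C2), (C1) and \eqref{eq:lift}, the image of this ball under $P$
contains a ball of radius $c^2\rho$. By (C2) again, it contains a ball of
radius $c^3\rho$ inside a single piece. By \eqref{eq:expand} and
\eqref{eq:fate}, the set $O$ then contains a ball of radius $33\rho$. Repeating
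the argument, we find a ball of radius $33$ in $O$.

We claim that $O$ contains a ball of radius $10$ centered outside the $D_i$.
This is clear unless the concentric ball of radius $20$ lies in some $D_i$. In
that case $P$ is the identity on it, and applying $f_i$ gives a ball of radius
$20(W+\diam_\g D_i)$ in $O$. This proves the claim.

Such a ball contains an annulus $\{|y-y_0|\le1/2\}$ with $3\le y_0\le L-3$. On
this annulus $P$ is the identity, and by \eqref{eq:f0} its image under $f_0$ is
all of $T$. Hence $O=T$, which contradicts $p_*\in G$.
\end{proof}

\subsection{Robust transitivity}

Let $Y$ be $C^1$ close to $X$. We use the standard persistence properties of
dominated splittings and invariant manifolds; see \cite{HPS77} and
\cite[Section 2]{CY21}. The set $\Lambda_Y$ lies near $\Lambda$ and is
sectional-hyperbolic with uniform constants. Its splitting, and compact parts
of its strong stable manifolds, vary continuously with the point and the field.
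It contains the continuations $\gamma_Y$ and $\sigma_{l,Y}$ with their unstable
manifolds, and $W^u(\gamma_Y)$ is tangent to $E^c$.

\begin{proposition}\label{pr:class}
For every $Y$ close enough to $X$ in the $C^1$ topology, $\Lambda_Y$ is the
homoclinic class of $\gamma_Y$.
\end{proposition}

As in \cite{CY21}, this follows from two density statements. The first one uses
a growth argument for discs which goes back to \cite{GW79,BPV97}.

\begin{lemma}
Transverse intersections with $W^s(\gamma_Y)$ are dense in $W^u(\gamma_Y)$.
\end{lemma}

\begin{proof}
Enlarge $\Sigma_i$ slightly to a compact transversal $\Sigma_i^+$, itself
contained in an open one. The new points of $\Lambda$ in $\Sigma_i^+$ are about
to land on a road, so (H0) and (H1) still apply to them. The planes
$E^c\cap T\Sigma_i^+$ are uniformly transverse to the fibers, and we measure
their vectors by $\|dp(\cdot)\|_\g$.

Each $q\in\Lambda\cap\Sigma_i^+$ has a neighborhood $O_q$ in the transversal
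with one of the following properties, for all $Y$ near $X$.
\begin{itemize}
\item If the orbit of $q$ reaches $\Sigma_{1-i}$, then the holonomy of $Y$ maps
$O_q$ into $\Sigma_{1-i}^+$ and is $C^1$ close to that of $X$.
\item If it converges directly to $\sigma_l$ or to $\gamma$, then the holonomy
of $Y$ maps $O_q\setminus\Gamma$ into $\Sigma_{1-i}$. Here $\Gamma$ is a piece
of stable manifold, $C^1$ close to the fiber of $q$. The flight times are as
large as we wish if $O_q$ is small and $Y$ is close to $X$.
\end{itemize}
In both cases we can assume that, along $W^u(\gamma_Y)$, the holonomy expands
by $c/2$ if $i=0$ and by $16c^{-3}$ if $i=1$. In the first case this follows
from (H0), (H1) and continuity. In the second it follows from the expansion of
area on planes containing $Y$, since $Y$ is uniformly transverse to both
sections. We fix finitely many $O_q$ covering the sets $\Lambda\cap\Sigma_i^+$.

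Call \emph{$u$-disc of radius $\rho$} a disc in the intersection of
$W^u(\gamma_Y)$ with a transversal which $p$ maps diffeomorphically onto a ball
of radius $\rho$. Such discs have uniformly bounded slope. Choose $\delta>0$,
much smaller than the injectivity radius of $\g$ and independent of $Y$, such
that every $u$-disc of radius at most $\delta$ centered in $\Sigma_i^+$ lies in
one of the $O_q$.

A $u$-disc of radius $\rho\le\delta$ meets $\Gamma$ at most once. So it contains
a $u$-disc of radius $\rho/3$ on which the holonomy is defined. If this
holonomy expands by $\lambda$, then lifting radial geodesics shows that the
image contains a $u$-disc of radius $\min\{\delta,\lambda\rho/3\}$ centered in
$\Sigma_{1-i}^+$. We have
\[
\frac c6\cdot\frac{16c^{-3}}3>2.
\]
Hence two steps take a $u$-disc of radius $\rho$ in $\Sigma_0^+$ to one of
radius $\min\{\delta,2\rho\}$. The orbit of any open subset of $W^u(\gamma_Y)$
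contains a $u$-disc in $\Sigma_0$. Therefore it contains one of radius $\delta$
centered in $\Sigma_0^+$.

By Lemma~\ref{le:dense} there is a finite $\delta/2$-dense subset of $G$. The
fibers over it, slightly extended, are compact parts of $W^s(\gamma)$. For $Y$
close to $X$ they persist as $C^1$ close submanifolds of $W^s(\gamma_Y)$, and
one of these crosses our $u$-disc transversely.
\end{proof}

\begin{lemma}
The manifold $W^u(\gamma_Y)$ is dense in $\Lambda_Y$.
\end{lemma}

\begin{proof}
For $X$, the fibers of $\Sigma_0^+$ are pieces of strong stable manifolds. Each
of them meets $W^u(\gamma)$ transversely at $z=0$. So, for $Y$ close to $X$, the
strong stable manifold of each point of $\Lambda_Y\cap\Sigma_0^+$ meets
$W^u(\gamma_Y)$ at uniformly bounded distance. It follows that
$\overline{W^u(\gamma_Y)}$ contains every point of $\Lambda_Y$ whose backward
orbit crosses $\Sigma_0^+$ infinitely often.

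The only orbits of $\Lambda$ which miss $\Sigma_0$ are $\gamma$ and the
$\sigma_l$. These are hyperbolic. So, by upper semicontinuity, the only orbits
of $\Lambda_Y$ which miss the interior of $\Sigma_0^+$ are their continuations.
Hence the remaining points of $\Lambda_Y$ lie in $W^u(\gamma_Y)$ or in some
$W^u(\sigma_{l,Y})$. Finally, $W^u(\gamma)$ meets $W^s(\sigma_l)$ transversely
over $o_l$, and this persists for $Y$. The inclination lemma gives
$W^u(\sigma_{l,Y})\subset\overline{W^u(\gamma_Y)}$.
\end{proof}

\emph{The two lemmas prove Proposition~\ref{pr:class}.}

\section{The topology of the trapping region}\label{sec:topology}

We use elementary handle theory, for which we refer to \cite{Ko93}. For
$|s|<1/2$ put $\zeta=e^{2\pi(b-s)/L}\omega$. In the coordinates $(\zeta,s)$ the
landing \eqref{eq:landing} reads $\zeta=e_i(p)$, $s=\eps z_1$. So the landing of
$V_0$ lies in the interior of the $(n-1)$-ball
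\begin{equation}\label{eq:Omega}
\Omega=\{|\zeta|\le e^{2\pi L},\ |s|\le1/3,\ |z'-q_0|\le2\eps\}\subset S_0.
\end{equation}

\begin{lemma}\label{le:handles}
The manifold $N_1$ is a ball with $d+1$ handles of index one, and
$\partial\Omega$ is the belt sphere of one of them. Its fundamental group is
freely generated by loops $\tau_0,\dots,\tau_d$, where $\tau_i$ runs once
through the tube over $V_i$ and closes up in $N_0$. The manifold $N$ is
obtained by attaching handles of index two along the circles $K_j$. If $B_j$
goes from $V_i$ to $V_{i'}$, then $K_j$ represents
$\tau_i\mathbf w_j\tau_{i'}^{-1}$.
\end{lemma}

\begin{proof}
Push the interior of $\Omega$ into $N_0$ and cut along the resulting disc. This
splits $N_0$ into a ball $N'$, whose boundary contains the landing of $V_0$, and
a manifold $N''\simeq S^1\times\DD^{n-1}$.

The landing of $V_0$ is a tubular neighborhood of a round circle in a disc
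$\{s=0,\ z'=q_0\}$, which is unknotted in $\partial N'$. So $N'$ together with
the tube over $V_0$ is a handle of index two. It is attached to $N''$ along a
circle $\{y=\text{const},\ t=1,\ z=0\}$. On this circle $\omega$ is constant and
$s$ runs once around $\RR/\ZZ$. Hence this handle cancels the one-handle of
$N''$, and the union is a ball. Undoing the cut attaches a one-handle with belt
sphere $\partial\Omega$, through which $\tau_0$ passes once. We also see that
all loops in $N_0$ have become trivial.

The other vertices are discs, so their tubes are one-handles. The tube over
$B_j$ is the product of a square, with coordinates $(\xi,t)$, and a ball, with
coordinates $(\eta,z)$. It is attached along the boundary of the square times
the ball, so it is a two-handle with attaching circle $K_j$. This circle climbs
the tube over $V_i$, follows the roads prescribed by $\mathbf w_j$ and descends
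the tube over $V_{i'}$. All its other arcs lie in $N_0$.
\end{proof}

The restrictions in our theorems come from a known index computation; compare
\cite{AMM15}.

\begin{lemma}\label{le:euler}
If a transitive sectional-Anosov flow on $M$ has $k$ singularities, then
$\chi(M)=(-1)^{\dim E^c-1}k$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a singularity. By sectional expansion, $E^c_\sigma$ has at most
one contracting eigenvalue. By transitivity, $W^s(\sigma)$ contains a regular
point $x$ of $\Lambda_X$. If there were no such eigenvalue, then $X(x)$ would
belong to $E^s_x$, and $\|X\|$ would be unbounded along the backward orbit of
$x$. So $\dim W^u(\sigma)=\dim E^c-1$. Now apply the Poincar\'e--Hopf theorem
to $-X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mthm:ball}]
Sectional hyperbolicity requires $n\ge3$. For $n=3$, Lemma~\ref{le:euler} gives
$\chi\le0$, which excludes the ball.

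For $n\ge4$ we perform the construction in the ball case. By
Appendix~\ref{sec:four}, the circle $K_1$ meets the belt sphere
$\partial\Omega$ transversely in exactly one point. So the two handles in
Lemma~\ref{le:handles} cancel, and $N$ is diffeomorphic to $\DD^n$. Items (1)
and (2) follow from Propositions~\ref{pr:sectional} and~\ref{pr:class}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{mcor:global}]
For item (2), glue to $\DD^n$ a ball containing a single hyperbolic source.

For item (1), extend the field $X$ of Theorem~\ref{mthm:ball} to $\RR^n$ so that
$\langle X(x),x\rangle<0$ for $|x|\ge1$. Let $Y_0$ be a polynomial field which
is $C^1$ close to $X$ on $\{|x|\le3\}$, and set
\[
Y(x)=Y_0(x)-(|x|^2/4)^m\,x.
\]
For large $m$ the field $Y$ is $C^1$ close to $X$ on $\DD^n$, and
$\langle Y(x),x\rangle<0$ for all $|x|\ge1$. So $\DD^n$ absorbs every bounded
set, and $\Lambda_Y$ is the global attractor. By \cite[Appendix B]{CYZ20}, a
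transitive sectional-hyperbolic attractor of a $C^{1+\alpha}$ vector field
supports a unique SRB measure, whose basin has full Lebesgue measure in the
basin of the attractor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mthm:handle}]
Lemma~\ref{le:euler} gives the necessity of $\chi(M)>0$ and the number of
singularities.

Conversely, let $k=\chi(M)>0$. After adding a cancelling pair of handles if
needed, $M$ has $d+1\ge1$ one-handles, and therefore $d+k$ two-handles. Label
the one-handles by $\tau_0,\dots,\tau_d$ and let $\mathbf r_j$ be the attaching
words of the two-handles. If $B_j$ goes from $V_i$ to $V_{i'}$, we put
$\mathbf w_j=\tau_i^{-1}\mathbf r_j\tau_{i'}$, and we perform the construction
in the general case.

Choose each $J_i$ so that the loop $\tau_i$ preserves orientation in $N_1$
exactly when it does in $M$. Then $N_1$ is diffeomorphic to the union of the
ball and the one-handles of $M$, with matching generators. The circle $K_j$
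represents $\mathbf r_j$, so it preserves orientation, as required in
Section~\ref{sec:bands}.

We have $\pi_1(\partial N_1)=\pi_1(N_1)$ and $\dim\partial N_1\ge5$. Hence the
link $\bigcup_jK_j$ is isotopic to the attaching link of $M$. By
Section~\ref{sec:bands} we can also match the framings. So $N$ is diffeomorphic
to $M$, and Propositions~\ref{pr:sectional} and~\ref{pr:class} complete the
proof.
\end{proof}

\appendix

\section{Expanding strips}\label{sec:strips}

Let $\alpha(\xi)$ be a regular plane curve, with left unit normal
$\mathbf n$ and curvature $\kappa$. We call
\[
(\xi,\eta)\mapsto\alpha(\xi)+\eta\,w(\xi)\,\mathbf n(\xi),\qquad|\eta|\le1,
\]
a \emph{good strip} of half-width $w$ if
\[
|\alpha'|\ge W,\qquad w\ge W,\qquad w|\kappa|\le1/2,\qquad|w'|\le|\alpha'|/2.
\]
\emph{A good strip expands by $W/3$.} Indeed, the image of a vector $(v_1,v_2)$
has tangential component $I=v_1|\alpha'|(1-\eta w\kappa)$ and normal component
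$I'=v_1\eta w'+v_2w$. Hence $W|v_1|\le2|I|$ and $W|v_2|\le|I|+|I'|$, so that
$W^2(v_1^2+v_2^2)\le6(I^2+I'^2)$. Since $\g$ dominates the Euclidean metric, the
projection of the strip to $(T,\g)$ also expands by $W/3$.

\begin{proof}[Proof of Lemma~\ref{le:strips}]
Call a germ \emph{straight} if it lifts to an orientation preserving similarity
of $\RR^2$ with ratio at least $W$. All the prescribed germs are straight,
except those given by $\beta_i$ with $i\ge1$.

Two straight germs, with ratios $w_0$ and $w_1$, can be joined by a good strip.
To see this, join their core segments by a long smooth curve with curvature at
most $1/(2\max\{w_0,w_1\})$. Let $w$ vary monotonically from $w_0$ to $w_1$, with
slope at most $1/2$ in arc length, and keep it constant near the ends. Then
parametrize the curve with speed at least $W$, equal to $w_0$ and $w_1$ near
the respective ends.

It remains to join a straight germ to $\beta_i$, for $i\ge1$. Let $\alpha(r)$ be
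the vertical segment from $p_i+(0,1/2)$ to $\beta_i(0,0)$, parametrized by
$\g$-arc length. By rotational symmetry it is a geodesic, and it does not depend
on $u_1$. We take $u_1$ so large that all caps are at distance more than $2W$
from it. Consider the Fermi map
\[
\Phi(r,r')=\exp_{\alpha(r)}\big(r'\,\mathbf n(r)\big),\qquad|r'|\le W,
\]
where the exponential map and the normal are those of $\g$. The curvature is
non-positive on its image. So the Jacobi equation gives
$\Phi^*\g=J^2dr^2+dr'^2$ with $J\ge1$.

Therefore $(\xi,\eta)\mapsto\Phi(r(\xi),W\eta)$ expands by $W$ when $r(\xi)$ is
affine with slope $W$, and also for any larger slope. Near the first endpoint
the normal geodesics are horizontal lines in the Euclidean region, so the germ
is straight. Near the second they are straight lines in the coordinate $v$, so
the germ is $\beta_i$. By increasing the slope away from the endpoints, we fit
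this map into an arbitrarily short end portion of the rectangle. For the label
$\tau_i^{-1}$ we change the signs of both coordinates.
\end{proof}

\section{The band in dimension four}\label{sec:four}

Here we prove Lemma~\ref{le:core} in the ball case, and check that $K_1$ crosses
$\partial\Omega$ once. We keep $z'=0$ throughout, so the argument takes place in
the boundary of the four-dimensional block.

Write $\zeta=e^{2\pi(\tilde x+iy)/L}$. Then
$(\tilde x,y,s)\in\RR\times\RR/L\ZZ\times(-1/2,1/2)$ are coordinates, in which
$x=\tilde x\bmod1$ and $t=\tilde x+s-b$. The ball $\Omega$ is
$\{\tilde x\le L^2,\ |s|\le1/3\}$. The cylinder in $V_0$ lands on
\[
\{L\le\tilde x\le L^2-L,\ |s|\le\eps\}.
\]
The tongue lands in $\{\tilde x\le L\}$ and, by \eqref{eq:half}, misses the
rectangle $\Delta=[L/4,L]\times[L/4,3L/4]$.

By \eqref{eq:f0}, the band must start at $(\tilde x,y)=(L^2-L,L/2)$ and end at
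$(L,L/2)$. At both ends it has $s=0$, half-width $L/20$ and direction
$\partial_{\tilde x}$. We define the maps $f_R$ on its two rectangles by the
following good strips, for which there is room because $L\ge100W$.

\emph{The first rectangle.} The strip runs to the right along $y=L/2$ and
narrows to half-width $W$. It ends with the germ $\beta_0$ at a large integer
value of $\tilde x$. We keep $s=0$ until $\tilde x=L^2+1$. From there on we let
$t$ be a strictly increasing function of $\xi$, which reaches $-1$ where the
band enters the road.

Along this part $t$ increases strictly with $\xi$, and each cross segment is
embedded. So this part is embedded. It crosses $\partial\Omega$ at
$\tilde x=L^2$, and it never returns because $t\le L^2+1/3-b$ on $\Omega$.

\emph{The road.} The band follows $\cR_0$, which misses $\partial\Omega$. It
comes out inside $\Omega$, at $s=2\eps$, with the germ $f_0\circ\beta_0$. There
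it is centered on $\tilde x=L^2/2$, with half-width $LW$ and direction
$-\partial_y$.

\emph{The second rectangle.} The strip keeps this direction until it has
narrowed to half-width $W$. It then turns onto the line $y=5L/8$ and runs to the
left as far as $\tilde x=L/2$. There it makes a half turn onto the line
$y=L/2$. Finally it runs to the right, widens to half-width $L/20$, and ends at
$\tilde x=L$. Its part in $\{\tilde x\le L\}$ is an embedded plane strip
contained in $\Delta$.

We let $s$ increase strictly with $\xi$, from $2\eps$ to $1/4$, until the strip
first reaches $\tilde x=3L/4$. Then $s$ decreases to $0$ by the end of the half
turn and stays there. The ascending part is embedded, because $s$ is strictly
monotone and each cross segment embeds in $\RR\times\RR/L\ZZ$. It lies above
the landing of $V_0$. The remaining part overlaps no other part in the
$(\tilde x,y)$ projection, and meets that landing only at its end.

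The second rectangle stays in the interior of $\Omega$ and in
$\{\tilde x\le L^2/2+LW\}$, so it misses the first one. Thus $\ell_0$ is an
embedding with properties (1)--(3). The arcs of $K_1$ in the exit face and in
the walls of the tube do not meet $\partial\Omega$. Therefore $K_1$ meets
$\partial\Omega$ transversely in exactly one point.

\end{document}
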